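\documentclass[12pt,a4paper]{article}
\usepackage{a4,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}
\newenvironment{proof}{\par\noindent{\bf Proof }}{\mbox{}\hfill$\square$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\gat}{\Gamma_{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\so}{\mathfrak{so}(3)}
\newcommand{\Lt}{\mathsf{L}^2}
\newcommand{\Cic}{\mathring{\mathsf{C}}^{\infty}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\HC}[1]{\mathsf{H}(\Curl;#1)}
\newcommand{\HCt}{\mathring{\mathsf{H}}(\Curl;\gat,\om)}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tn}[1]{|\hspace{-0.3ex}|\hspace{-0.3ex}|#1|\hspace{-0.3ex}|\hspace{-0.3ex}|}
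\newcommand{\ck}{c_{\mathtt{k}}}
\newcommand{\cm}{c_{\mathtt{m}}}

\title{\sc From Poincar\'e to Korn along a Curve:\\
A Short Proof of Korn's Inequality\\
for Incompatible Tensor Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\om\subset\R^3$ be a bounded Lipschitz domain.
Neff, Pauly and Witsch showed that
\begin{equation}
\label{main}
\norm{T}_{\Lt(\om)}\leq c\big(\norm{\sym T}_{\Lt(\om)}^2+\norm{\Curl T}_{\Lt(\om)}^2\big)^{1/2}
\end{equation}
for tensor fields $T$ whose tangential trace vanishes on a non-empty
relatively open part $\gat$ of the boundary, and also for fields $T$
orthogonal to the constant skew-symmetric tensors, under topological
assumptions on $\om$. We give a short proof from first principles,
which needs no such assumptions.

The proof imitates the derivation of Poincar\'e's inequality
by integration along a curve. A mollifier of linearly growing radius
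is moved along the curve, and the resulting convolution is bounded
by Plancherel's theorem. For the boundary condition,
the curve simply leaves $\om$ through $\gat$.
We do not use the inequalities of Korn, Maxwell or Ne\v{c}as,
nor Helmholtz decompositions, compact embeddings, trace theorems
or singular integrals.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this note is an elementary proof of \eqref{main},
the main result of Neff, Pauly and Witsch \cite[Theorems 14 and 15]{NPW}.
It is assembled from
\begin{description}
\item[\rm\quad(NF)] Nye's formula for the gradient of $\skw T$,
\item[\rm\quad(MC)] a mollifier moved along a curve,
\item[\rm\quad(PT)] Plancherel's theorem.
\end{description}
Only (PT) is taken for granted. The complete argument consists of
Lemmas \ref{curves}--\ref{horn} and the few lines proving Theorem \ref{maintheo}.
We first review what the earlier proofs require and where our tools come from.

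\subsection{Earlier proofs of the inequality}

In \cite{NPW} the field $T$ is split by a Helmholtz decomposition
with mixed boundary conditions.
The solenoidal part is bounded by the Maxwell inequality,
which rests on a compact embedding due to Jochmann \cite{Joc}.
The irrotational part is bounded by {\bf Korn's inequality},
after $\om$ has been sliced into simply connected pieces.

The simplest proof known to us, and the closest to ours, is that of
Lewintan and Neff \cite{LN}. It removes the topological assumptions
and works in $\mathsf{L}^p$, $1<p<\infty$.
Their key observation, which we adopt, is that Nye's formula \cite{Nye}
expresses $\nabla\skw T$ by $\Curl T$ and first derivatives of $\sym T$.
They then quote {\bf Ne\v{c}as' inequality} \cite{Nec} for Lipschitz domains,
$$\norm{f}_{\Lt(\om)}\leq c\big(\norm{f}_{\mathsf{H}^{-1}(\om)}
+\norm{\nabla f}_{\mathsf{H}^{-1}(\om)}\big).$$
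The lower order term is removed by indirect arguments based on the compactness of
$\Lt(\om)\hookrightarrow\mathsf{H}^{-1}(\om)$,
and the boundary condition is passed to a weak limit by means of tangential traces.
This deduction is short, but the analytic difficulty remains in Ne\v{c}as' inequality,
a substantial theorem which has Korn's second inequality as an immediate corollary.
For proofs of it see \cite{Nec,Bra} and \cite[Chapter IV]{BF}.

Here one direct estimate, Lemma \ref{horn}, takes the place of Ne\v{c}as' inequality,
the compactness arguments and the traces.
Its proof is short even in comparison with proofs of the compatible case
$T=\nabla v$ alone. For instance, the recent self-contained account \cite{Con}
of that case passes through a harmonic replacement, a Whitney covering
and a weighted Poincar\'e inequality.

\subsection{Integration along curves}

{\bf Poincar\'e's inequality} can be proved by integrating the gradient
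along a curve which ends where the function vanishes.
For $\skw T$ this fails at first, since the gradient contains derivatives of $\sym T$.
We therefore average, at time $t$, over a ball of radius $\eps t$
and let these derivatives fall on the weight.
This costs a factor $1/t$, which is not integrable.
However, on a Lipschitz domain all points near a given one
can use translates of the same curve. The operator is then a convolution,
and on the Fourier side the apparent divergence disappears because
$$\int_0^1\frac{dt}{(1+t|\xi|)^2}=\frac{1}{1+|\xi|}.$$

The devices involved are classical.
Representation formulas on cones were applied to Korn's and related inequalities
by Gobert \cite{Gob}, Smith \cite{Smi}, Reshetnyak \cite{Res} and Fichera \cite{Fic}.
Curved cones occur in the work of Besov \cite{Bes},
in the solution of the divergence equation on John domains by
Acosta, Dur\'an and Muschietti \cite{ADM}, and in the general theory of
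Isett, Mao, Oh and Tao \cite{IMOT}.
Dur\'an \cite{Dur} used a Fourier integral of the above type
to bound Bogovski\u{\i}'s operator on star-shaped domains
without singular integrals.
Our contribution is the arrangement.
Translating one curve keeps the operator a pure convolution.
Leading all curves to one ball makes it unnecessary to patch local constants.
Placing this ball outside $\om$ takes care of the boundary condition.
The inequality itself is not new.

\section{Definitions and preliminaries}

Throughout, $\om\subset\R^3$ is a bounded Lipschitz domain, i.e.,
a bounded connected open set which near each point of $\Gamma:=\p\om$ is,
in suitable Cartesian coordinates, the region above a Lipschitz graph.
Moreover, $\gat\subset\Gamma$ is relatively open.
We write $B(x,r)$ for open balls, $\Cic$ for smooth functions with compact support,
and $\hat f(\xi):=\int f(y)e^{-\mathrm{i}y\cdot\xi}\,dy$.
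The letter $c$ denotes constants which do not depend on the tensor field.

\subsection{Curves}

\begin{lem}
\label{curves}
{\sf(One Curve for All Nearby Points)}
Let $G\supset\om$ be a bounded domain, $z\in G$ and $x_0\in\overline{\om}$.
There are $r>0$ with $B(z,2r)\subset G$ and a polygonal path
$\gamma:[0,1]\to\R^3$ from $0$ to $z-x_0$, such that
\begin{equation}
\label{inside}
B(x+\gamma(t),rt)\subset G\qquad
\text{for all }x\in\om\cap B(x_0,r),\quad 0<t\leq1.
\end{equation}
\end{lem}

\begin{proof}
There are $e\in\R^3$ and $r>0$ with $B(x+se,rs)\subset\om$
for all $x\in\overline{\om}\cap B(x_0,r)$ and $0<s\leq1$.
Indeed, for $x_0\in\om$ take $e=0$ and $r$ small.
For $x_0\in\Gamma$ take a short vector $e$ pointing upwards in the chart
and $r\leq|e|/(1+L)$, where $L$ is the Lipschitz constant of the graph.
Join $x_0+e$ to $z$ by a polygon $P\subset G$ and decrease $r$
until $2r\leq\dist(P,\p G)$.
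Put $\gamma(t):=2te$ for $t\leq1/2$, and let $x_0+\gamma(t)$ run through $P$ for $t\geq1/2$.
Then \eqref{inside} holds by the choice of $e$ for $t\leq1/2$,
and by the choice of $r$ for $t\geq1/2$.
\end{proof}

\subsection{Tensor fields}

For open $G\subset\R^3$, the space $\HC{G}$ consists of all $T\in\Lt(G,\R^{3\times3})$
whose row-wise distributional rotation $\Curl T$ is square-integrable.
It carries the graph norm and the semi-norm
$$\tn{T}_G:=\big(\norm{\sym T}_{\Lt(G)}^2+\norm{\Curl T}_{\Lt(G)}^2\big)^{1/2}.$$
As in \cite{NPW}, $\HCt$ is the closure in $\HC{\om}$ of the smooth fields
on $\overline{\om}$ whose support has positive distance from $\gat$.
The $\Lt(\om)$-orthogonal projection of $T$ onto the space $\so$
of constant skew-symmetric tensors is
$$A_T:=\frac{1}{|\om|}\int_{\om}\skw T\,dx.$$

Let $T\in\HC{G}$, $S:=\sym T$ and $A:=\skw T$.
Writing out $S$ and $A$ gives Nye's formula in the form
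\begin{equation}
\label{nye}
\p_kA_{ij}=\p_jS_{ik}-\p_iS_{jk}+g_{ijk}
\end{equation}
in the sense of distributions on $G$, where
$$2g_{ijk}:=(\p_kT_{ij}-\p_jT_{ik})+(\p_iT_{jk}-\p_kT_{ji})+(\p_iT_{kj}-\p_jT_{ki}).$$
Each bracket is zero or, up to sign, an entry of $\Curl T$.
In convolutions, $A$, $S$ and $g$ are extended by zero outside $G$.

\begin{lem}
\label{conv}
{\sf(Convolution Estimate)}
Let $T\in\HC{G}$ and $\psi\in\Cic(\R^3,\R^3)$,
and let $U\subset\R^3$ be open with $x-\supp\psi\subset G$ for all $x\in U$.
Then, with an absolute constant $c$,
\begin{itemize}
\item[\bf(i)] $\displaystyle\norm{A*\dvg\psi}_{\Lt(U)}
\leq c\,\tn{T}_G\,\sup_{\xi}\,(1+|\xi|)|\hat\psi(\xi)|$,
\item[\bf(ii)] $\displaystyle\sup_U|A*\dvg\psi|
\leq c\,\tn{T}_G\,\norm{\psi}_{\mathsf{H}^1(\R^3)}$.
\end{itemize}
\end{lem}

\begin{proof}
For $x\in U$ we test \eqref{nye} with $\psi_k(x-\,\cdot\,)\in\Cic(G)$ and sum over $k$.
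This gives
$$A_{ij}*\dvg\psi
=\sum_{k}\big(S_{ik}*\p_j\psi_k-S_{jk}*\p_i\psi_k+g_{ijk}*\psi_k\big)
\qquad\text{in }U.$$
The right hand side is defined on all of $\R^3$.
Plancherel's theorem bounds its $\Lt(\R^3)$-norm as in (i),
and the Cauchy-Schwarz inequality bounds its values as in (ii).
\end{proof}

\section{Main results}

\subsection{Moving a mollifier along a curve}

\begin{lem}
\label{horn}
{\sf(Comparison with a Mean over One Ball)}
Let $G\supset\om$ be a bounded domain and $B_0\subset G$ a ball.
There is $c>0$ such that for all $T\in\HC{G}$
$$\norm{T-\bar A}_{\Lt(\om)}\leq c\,\tn{T}_G,$$
where $\bar A\in\so$ is a weighted mean of $A=\skw T$ over $B_0$.
\end{lem}

\begin{proof}
Let $z$ be the center of $B_0$.
Cover $\overline{\om}$ by finitely many of the balls $B(x_0,r)$ from Lemma \ref{curves},
and let $\eps>0$ be smaller than their radii and than the radius of $B_0$.
Fix $\rho\in\Cic(B(0,1))$ with $\rho\geq0$ and $\int\rho=1$, and put
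$$\bar A:=\int A(z-\eps w)\rho(w)\,dw.$$
Since $T-\bar A=\sym T+(A-\bar A)$, it suffices to bound $A-\bar A$
on each of the finitely many sets $U=\om\cap B(x_0,r)$.
Fix one of them with its path $\gamma$. For $0<t\leq1$ define
$$\rho_t(y):=\frac{\rho(w)}{(\eps t)^3},\qquad
v_t(y):=\big(\gamma'(t)-\eps w\big)\frac{\rho(w)}{(\eps t)^3},\qquad
\text{where }w:=\frac{y+\gamma(t)}{\eps t}.$$
Then $(A*\rho_t)(x)=\int A(x+\gamma(t)-\eps tw)\rho(w)\,dw$.
Hence $(A*\rho_1)(x_0)=\bar A$, and by the continuity of translations
$A*\rho_t\to A$ in $\Lt(\R^3)$ as $t\to0$.

Except at the finitely many corners of $\gamma$, the chain rule gives
$$\p_t\rho_t
=(\eps t)^{-4}\big((\gamma'(t)-\eps w)\cdot\nabla\rho(w)-3\eps\rho(w)\big)
=\dvg v_t.$$
Thus $\rho_1-\rho_\tau=\dvg\psi_\tau$ for $0<\tau<1$,
where $\psi_\tau:=\int_\tau^1v_t\,dt\in\Cic(\R^3,\R^3)$.
By \eqref{inside} we have $x-\supp\psi_\tau\subset G$ for all $x\in U$.
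Since $\gamma'$ is bounded and the Fourier transforms
of $\rho$ and $w\rho$ decay rapidly,
$$|\hat v_t(\xi)|
=\big|\gamma'(t)\hat\rho(\eps t\xi)-\eps\,\widehat{w\rho}(\eps t\xi)\big|
\leq\frac{c}{(1+t|\xi|)^2},\qquad\text{so}\qquad
|\hat\psi_\tau(\xi)|\leq\frac{c}{1+|\xi|},$$
with $c$ independent of $t$ and $\tau$.
We apply Lemma \ref{conv} (i) to $\psi_\tau$ and let $\tau\to0$ to obtain
$$\norm{A*\rho_1-A}_{\Lt(U)}\leq c\,\tn{T}_G.$$

Finally, for $x\in B(x_0,r)$ we have $x-\supp\rho_1\subset B(z,2r)\subset G$.
Lemma \ref{conv} (ii), with $\psi$ equal to $\rho_1$ times a coordinate vector,
gives $|\nabla(A*\rho_1)|\leq c\,\tn{T}_G$ on $B(x_0,r)$.
By the mean value theorem, $|A*\rho_1-\bar A|\leq c\,\tn{T}_G$ on this ball.
The triangle inequality yields $\norm{A-\bar A}_{\Lt(U)}\leq c\,\tn{T}_G$.
\end{proof}

\subsection{The inequality}

From here on, $\norm{\,\cdot\,}:=\norm{\,\cdot\,}_{\Lt(\om)}$
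and $\tn{\,\cdot\,}:=\tn{\,\cdot\,}_{\om}$.

\begin{theo}
\label{maintheo}
{\sf(Korn's Inequality for Incompatible Tensor Fields)}
There is a constant $c>0$, depending only on $\om$ and $\gat$,
with the following properties.
\begin{itemize}
\item[\bf(i)] If $\gat\neq\emptyset$, then
$\norm{T}\leq c\,\tn{T}$ for all $T\in\HCt$.
\item[\bf(ii)] $\norm{T-A_T}\leq c\,\tn{T}$ for all $T\in\HC{\om}$.
In particular, $\norm{T}\leq c\,\tn{T}$ if $T\bot\so$.
\end{itemize}
\end{theo}

\begin{proof}
For (ii), apply Lemma \ref{horn} with $G=\om$ and note that
$\norm{T-A_T}\leq\norm{T-\bar A}$, because $A_T$ is the orthogonal projection onto $\so$.

For (i), choose a ball $B$ centered on $\gat$ with $B\cap\Gamma\subset\gat$,
and a ball $B_0\subset B\setminus\overline{\om}$. Put $G:=\om\cup B$.
By density we may assume that $T$ is smooth and vanishes near $\gat$.
Extended by zero, $T$ is smooth in $G$, satisfies $\tn{T}_G=\tn{T}$
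and vanishes on $B_0$. So Lemma \ref{horn} applies with $\bar A=0$.
\end{proof}

\begin{cor}
\label{equiv}
Put $A:=0$ in case {\rm(i)} and $A:=A_T$ in case {\rm(ii)}. Then
\begin{align*}
\norm{T}^2&\leq c^2\tn{T}^2+\norm{A}^2,\\
\norm{T-A}_{\HC{\om}}^2&\leq(1+c^2)\tn{T}^2,\\
\norm{T}_{\HC{\om}}^2&\leq(1+c^2)\tn{T}^2+\norm{A}^2.
\end{align*}
Hence $\tn{\,\cdot\,}$ is equivalent to the graph norm
on $\HCt$, if $\gat\neq\emptyset$, and on $\HC{\om}\cap\so^{\bot}$.
\end{cor}

\begin{proof}
We have $T-A\bot A$, $\Curl A=0$ and $\tn{T}\leq\norm{T}_{\HC{\om}}$.
\end{proof}

\begin{rem}
Theorem \ref{maintheo} {\rm(ii)} covers both parts {\rm(ii)} and {\rm(ii')}
of \cite[Theorem 14]{NPW}: the tensor $A_T$ is constant, and not just
piece-wise constant, whatever the topology of $\om$.
In \cite{NPW} the constant $c$ is also expressed by a Korn and a Maxwell constant.
These values are recovered in the Appendix.
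\end{rem}

\subsection{Consequences and generalizations}

Since neither Korn's nor Poincar\'e's inequality was used, both are obtained
as special cases. For $T=\nabla v$ with $v\in\mathsf{H}^1(\om,\R^3)$
we have $\tn{T}=\norm{\sym\nabla v}$, and Theorem \ref{maintheo}
is Korn's inequality with and without boundary condition.
If $T_{13}=-T_{31}=u$ and all other entries vanish, then
$\norm{T}^2=2\norm{u}^2$ and $\tn{T}^2\leq2\norm{\nabla u}^2$,
and the theorem gives Poincar\'e's inequality.

The proof also works in $\R^N$, $N\geq2$, with $\Curl T$ understood
as the family of all $\p_jT_{ik}-\p_kT_{ij}$.
Formula \eqref{nye} does not depend on the dimension,
and in the proof of Lemma \ref{horn} the numbers $3$ and $4$ become $N$ and $N+1$.

\appendix
\section{Appendix}

\subsection{Comparison with the Korn and Maxwell constants}

Nothing above depends on this section. For completeness we show,
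by the projection argument of \cite{NPW}, that Theorem \ref{maintheo}
holds with the particular constants stated there.

Let $\mathsf{X}:=\HCt$ if $\gat\neq\emptyset$,
and $\mathsf{X}:=\HC{\om}$ otherwise.
The irrotational fields in $\mathsf{X}$ form a closed subspace
$\mathsf{X}_0$ of $\Lt(\om)$. Let $\ck$ and $\cm$ be any constants with
\begin{align}
\label{ck}
\norm{R-A}&\leq\ck\norm{\sym R}&&\text{for all }R\in\mathsf{X}_0,\\
\label{cm}
\norm{W}&\leq\cm\norm{\Curl W}&&\text{for all }W\in\mathsf{X}\cap\mathsf{X}_0^{\bot},
\end{align}
where $A=0$ if $\gat\neq\emptyset$ and $A=A_R$ otherwise.
These are the roles of $\ck$ and $\cm$ in \cite{NPW}.
There $\mathsf{X}_0^{\bot}$ is described as the space of solenoidal fields
which have vanishing normal trace on $\Gamma\setminus\overline{\gat}$
and are orthogonal to the Dirichlet-Neumann fields.

Split $T\in\mathsf{X}$ as $T=R+W$ with $R\in\mathsf{X}_0$ and $W\bot\mathsf{X}_0$.
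Then $\Curl W=\Curl T$ and $\norm{\sym R}\leq\norm{\sym T}+\norm{W}$.
If $\gat=\emptyset$, then $\so\subset\mathsf{X}_0$ and therefore $A_T=A_R$.
In both cases $R-A\bot W$, so that
$$\norm{T-A}^2=\norm{R-A}^2+\norm{W}^2
\leq2\ck^2\norm{\sym T}^2+(1+2\ck^2)\cm^2\norm{\Curl T}^2.$$
Thus Theorem \ref{maintheo} and Corollary \ref{equiv} hold with
$$c=\hat c:=\max\Big\{\sqrt2\ck,\ \cm\sqrt{1+2\ck^2}\Big\}.$$
If \eqref{ck} is assumed only for some piece-wise constant skew-symmetric $A$
depending on $R$, as in \cite[Theorem 14 (ii)]{NPW}, the triangle inequality gives
$$\norm{T-A}\leq\ck\norm{\sym T}+(1+\ck)\cm\norm{\Curl T}\leq\tilde c\,\tn{T},
\qquad\tilde c:=\sqrt2\max\{\ck,\cm(1+\ck)\},$$
and hence also $\norm{T}\leq\sqrt2\max\{\tilde c,1\}\big(\tn{T}^2+\norm{A}^2\big)^{1/2}$.

\end{document}
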